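\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\title{First exit times of the Chafee-Infante equation with small
heavy-tailed L\'evy noise: a short pathwise proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and complete proof of the exponential limit law of Debussche,
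H\"ogele and Imkeller for the first exit times of the Chafee-Infante equation
with small regularly varying L\'evy noise. On one event of probability tending
to one, all solutions under consideration exit at the same jump of the noise.
\end{abstract}

\section{Introduction}

Ice core records show abrupt changes of climate, which Ditlevsen \cite{Dit99}
proposed to model by a bistable system with heavy-tailed forcing. Imkeller and
Pavlyukevich \cite{IP06,IP08} solved the exit problem for such systems on the
line. Debussche, H\"ogele and Imkeller \cite{DHI11} solved it for the
Chafee-Infante equation driven by $\e L$, where $L$ is a regularly varying
L\'evy process of index $\al\in(0,2)$. By their theorem, the exit time from a
reduced domain of attraction, multiplied by an explicit rate
$\la_\e=\e^{\al+o(1)}$, is asymptotically standard exponential. The
convergence is uniform in the initial value and includes all exponential
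moments of order less than one. Gaussian noise, by comparison, leads to
exponentially long exit times \cite{FJL82}.

The argument outlined in \cite{DHI11} is completed in the monograph
\cite{DHI13}. It expands the Laplace transform over the intervals between large
jumps and estimates a family of exit and non-exit events on each of them.
H\"ogele \cite{Ho19} treats multiplicative noise and all $\al>0$ on bounded
parts of the domains of attraction. He uses exponential estimates for
stochastic convolutions, and relies on the earlier work for the logarithmic
relaxation time of the deterministic flow. In finite dimensions see also
\cite{HP13}, and \cite{WR26} for an approach through sample path large
deviations and regeneration.

This article proves the theorem of \cite{DHI11} without using any lemma from
these works. There are three simplifications. First, the logarithmic relaxation
time is obtained by integrating the energy identity, so that invariant
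manifolds, transversality and the regularity of the separatrix play no role.
Second, the small jumps are controlled by a single application of Doob's
inequality, up to the first jump $\sigma$ which would carry the stable state
out of its domain of attraction. Third, all exit times are enclosed between two
functionals of the noise whose Laplace transforms can be written down. This
treats upper and lower bounds, both signs of the Laplace variable and all
initial values at once.

Several ideas are borrowed. The splitting of the noise at the level
$\e^{-\rho}$ is due to \cite{IP06}. Combining a logarithmic relaxation time
with a perturbation estimate is the strategy of \cite{DHI11,DHI13}. The
comparison of the exit time with an exponential variable built from the noise
appears in \cite{Ho19}. The energy argument uses the elementary, nondegenerate
case of the \L ojasiewicz-Simon inequality, see \cite{Si83,HJ15}.

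Section \ref{sec:prelim} states the theorem. Section \ref{sec:small} is
deterministic, and Section \ref{sec:exit} contains the probabilistic argument.

\section{Preliminaries and statement of the result}\label{sec:prelim}

We write $|\cdot|$ for the norm of $L^2(0,1)$, $|\cdot|_\infty$ for the
supremum norm, and $\|v\|=|v'|$ for the norm of $H=H^1_0(0,1)$. Thus
$|v|\le|v|_\infty\le\|v\|$. Fix $\la>\pi^2$ with $\la\ne(k\pi)^2$ for all
$k\in\NN$, and let $f(z)=\la(z-z^3)$. The equation is
\begin{equation}\label{spde}
\mathrm{d}X^\e=\big(\Delta X^\e+f(X^\e)\big)\dd t+\e\dd L,
\qquad X^\e(0)=x\in H,
\end{equation}
on $(0,1)$ with Dirichlet boundary conditions. Its solution is denoted by
$X^\e(t;x)$, and by $u(t;x)$ if $\e=0$.

The noise $L$ is a c\`adl\`ag pure jump L\'evy process in $H$ without drift.
Its L\'evy measure $\nu$ is symmetric and regularly varying with index
$\al\in(0,2)$ and limit measure $\mu$. By \cite{HL06} this means that $\mu$ is
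finite on sets bounded away from $0$, and that there is a function
$h(r)=r^{-\al}\ell(r)$, with $\ell$ slowly varying, such that
\begin{equation}\label{rv}
\mu(A^\circ)\le\liminf_{r\to\infty}\frac{\nu(rA)}{h(r)}
\le\limsup_{r\to\infty}\frac{\nu(rA)}{h(r)}\le\mu(\bar A)
\end{equation}
for all Borel sets $A\subset H$ with $0\notin\bar A$. Recall that
$h(r)=r^{-\al+o(1)}$.

Besides the comparison principle and the smoothness of $u$ for $t>0$, we need
only the following classical facts on the deterministic equation. See
\cite{CI74}, \cite[Sections 5.1 and 5.3]{He81} and \cite{He85}.

\begin{prop}\label{classical}
The set $\eE$ of equilibria is finite, and
$\Delta+f'(\psi):H^2\cap H\to L^2$ has a bounded inverse for each
$\psi\in\eE$. There are two stable equilibria $\phi^\pm$. For some $C,c>0$ and
all $x$ in an $H$-neighborhood of $\phi^\pm$ we have
$\|u(t;x)-\phi^\pm\|\le Ce^{-ct}\|x-\phi^\pm\|$, $t\ge0$.
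\end{prop}

The heat semigroup $S(t)$ satisfies
\begin{equation}\label{heat}
|S(t)v|_\infty\le|v|_\infty,\qquad \|S(t)v\|\le t^{-1/2}|v|,\qquad
|\Delta S(t)v|_\infty\le g(t)\|v\|.
\end{equation}
The last bound is the Cauchy-Schwarz inequality in the sine basis, with
$g(t)^2=2\sum_k(k\pi)^2e^{-2(k\pi)^2t}$. The function $g$ is $O(t^{-3/4})$ at
zero and decays exponentially, so it is integrable on $(0,\infty)$.

Let $w$ be a c\`adl\`ag path in $H$ with $w(0)=0$. We call a c\`adl\`ag path
$X$ in $H$ a \emph{solution from $x$ driven by $w$} if
\begin{equation}\label{mild}
\begin{split}
X(t)&=S(t)x+\int_0^tS(t-s)f(X(s))\dd s+z(t),\\
z(t)&=w(t)+\int_0^t\Delta S(t-s)w(s)\dd s .
\end{split}
\end{equation}
Integration by parts in each Fourier mode identifies $z(t)$ with
$\int_0^tS(t-s)\dd w(s)$. In particular $X(s+\cdot)$ is a solution from $X(s)$
driven by $w(s+\cdot)-w(s)$. Moreover $X-w$ is continuous in the supremum norm,
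so $X$ and $w$ have the same jumps.

For $w=\e L$, formula \eqref{mild} is the usual mild form of \eqref{spde}, and
$z$ is almost surely c\`adl\`ag in $H$ (see \cite[Chapter 9]{PZ07}). The
equation is then solved path by path, since $f$ is locally Lipschitz on $H$ and
blow-up is excluded by \eqref{heat} and Lemma \ref{gronwall} below. Hence
$X^\e(\cdot;x)$ is defined for all $x$ outside a single null set.

\begin{defn}[\cite{DHI11}]
Let $D^\pm=\{x\in H\mid u(t;x)\to\phi^\pm\}$, $D_0^\pm=D^\pm-\phi^\pm$ and
$\sS=H\setminus(D^+\cup D^-)$. Let $B_\de(x)\subset H$ be the
$|\cdot|_\infty$-ball of radius $\de$ around $x$ (open or closed, the proof
covers both). The \emph{reduced domains} are
\begin{align*}
D^\pm(\de_1)&=\{x\mid B_{\de_1}(u(t;x))\subset D^\pm\text{ for all }t\ge0\},\\
D^\pm(\de_1,\dots,\de_n)&=\{x\mid B_{\de_n}(u(t;x))\subset
D^\pm(\de_1,\dots,\de_{n-1})\text{ for all }t\ge0\}.
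\end{align*}
For $\gamma>0$ put $\tilde D^\pm(\e^\gamma)=D^\pm(\e^\gamma,\e^{2\gamma})$ and
\[
\tau_x^\pm(\e)=\inf\{t>0\mid X^\e(t;x)\notin D^\pm(\e^\gamma)\},\qquad
\la_\e^\pm=\nu\big(\e^{-1}(D_0^\pm)^c\big).
\]
\end{defn}

By definition the reduced domains are positively invariant under $u$. They grow
when a radius decreases and shrink when a radius is appended. We impose two
hypotheses.

\medskip
\noindent\textbf{(H.1) Exits are possible:} $\mu((D_0^\pm)^c)>0$.

\noindent\textbf{(H.2) The separatrix is not charged:} $\mu(\sS-\phi^\pm)=0$.

\begin{thm}\label{main}
There is a constant $\Gamma=\Gamma(\la)>0$ with the following property. Assume
(H.1), (H.2) and $0<\gamma<\frac{2-\al}{4(\Gamma+2)}$. Then for every
$\theta>-1$
\[
\lim_{\e\to0+}\EE\Big[\sup_{x\in\tilde D^\pm(\e^\gamma)}
\exp\big(-\theta\la_\e^\pm\tau_x^\pm(\e)\big)\Big]=\frac1{1+\theta},
\]
and the same holds with the infimum in place of the supremum.
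\end{thm}

This contains the main theorem of \cite{DHI11}. There, as here, $\Gamma$ is a
sufficiently large constant supplied by a small deviation estimate. The
exponent is required to satisfy
$2(\Gamma+2)\gamma<(2-\al)(1-\rho)-\Theta\al\rho$ with some $\rho>1/2$ and
$\Theta>0$, which implies our condition on $\gamma$. The first hypothesis is
the same. The second one in \cite{DHI11} asks that the complement of
\[
\big(D^+(\e^\gamma,\e^{2\gamma},\e^{2\gamma})\cup
D^-(\e^\gamma,\e^{2\gamma},\e^{2\gamma})\big)+B_{\e^{2\gamma}}(0),
\]
shifted by $-\phi^\pm$, have $\mu$-measure tending to zero. This complement
contains $\sS$, so (H.2) follows.

From now on we fix a sign and omit it. The letter $C$ denotes constants which
depend only on $\la$.

\section{Small Deviations of the Perturbed Solution}\label{sec:small}

We show that a solution with a small driving path follows the deterministic
orbit, for however long the driving path stays small. We begin with finite
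times. The estimate is uniform over all initial values because it uses only the
one-sided bound $f'\le\la$.

\begin{lem}\label{gronwall}
Let $X$ be a solution from $x$ driven by $w$, and let $y\in H$. If
$|x-y|_\infty\le\eta$ and $\sup_{s\le t}\|w(s)\|\le\eta$, then
\[
|X(t)-u(t;y)|_\infty\le C\eta\,e^{2\la t}.
\]
\end{lem}

\begin{proof}
Put $b=(1+\int_0^\infty g)\eta$, so that $|z|_\infty\le b$ on $[0,t]$ by
\eqref{heat}. Let $u=u(\cdot;y)$, $v=X-u-z$ and
$p(s)=\max\{b,|v(s)|_\infty\}$. On $[0,t]\times[0,1]$ we have
$f(X)-f(u)=c\,(v+z)$ with a function $c$ satisfying $-M\le c\le\la$, where
$M>0$ may depend on both solutions. Adding and subtracting $Mv$ in the equation
for $v$ gives
\[
e^{Ms}v(s)=S(s)(x-y)+\int_0^se^{Mr}S(s-r)\big[(M+c)v+cz\big](r)\dd r .
\]
The bracket is at most $(M+c+|c|)p\le(M+2\la)p$ in modulus. Hence
\[
e^{Ms}|v(s)|_\infty\le b+(M+2\la)\int_0^se^{Mr}p(r)\dd r .
\]
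Since $p\ge b$, the right side is at least $e^{Ms}b$, so it also bounds
$e^{Ms}p(s)$. Gronwall's lemma yields $p(t)\le be^{2\la t}$. Finally
$|X-u|_\infty\le2p$.
\end{proof}

Take $w=0$ and $y=\phi$. The lemma and the second bound in \eqref{heat},
inserted in \eqref{mild}, give $\|u(1;x)-\phi\|\le C|x-\phi|_\infty$ for
$|x-\phi|_\infty\le1$. By Proposition \ref{classical} there is therefore
$r_0>0$ such that
\begin{equation}\label{stable}
|x-\phi|_\infty\le r_0\quad\Longrightarrow\quad x\in D\ \text{ and }\
\sup_{t\ge0}|u(t;x)-\phi|_\infty\le C|x-\phi|_\infty .
\end{equation}
It follows that $B_\de(\phi)\subset D(\de)$ for small $\de$. Together with the
lemma, \eqref{stable} also shows that $D$ is open for $|\cdot|_\infty$.

\begin{lem}\label{logtime}
There is $\kappa=\kappa(\la)>0$ such that for all $x\in H$ and $0<a\le1/2$
there exist $t\le\kappa|\ln a|$ and $\psi\in\eE$ with $\|u(t;x)-\psi\|<a$.
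\end{lem}

\begin{proof}
Write $u(t)=u(t;x)$. Comparison with the solutions
$\pm(1-e^{-2\la t})^{-1/2}$ of $\dot z=f(z)$ gives $|u(t)|_\infty\le2$ for
$t\ge1$. By \eqref{heat} and the mild formula on $[t-1,t]$, there is
$M=M(\la)$ with $\|u(t)\|\le M$ for $t\ge2$.

Let $F(v)=\Delta v+f(v)$. We claim that
\begin{equation}\label{loj}
\min_{\psi\in\eE}\|v-\psi\|\le C|F(v)|
\qquad\text{for } v\in H^2\cap H,\ \|v\|\le M .
\end{equation}
Otherwise there are such $v_n$ with $n|F(v_n)|<\min_\psi\|v_n-\psi\|$. Then
$|F(v_n)|\to0$, so $(v_n)$ is bounded in $H^2$, and a subsequence converges in
$H$ to some $\psi\in\eE$. Along it,
$F(v_n)=(\Delta+f'(\psi))(v_n-\psi)+O(\|v_n-\psi\|^2)$ in $L^2$. Proposition
\ref{classical} gives $\|v_n-\psi\|\le C|F(v_n)|$ for large $n$, a
contradiction.

Now consider the energy
$J(v)=\frac12\|v\|^2+\la\int_0^1(\frac14v^4-\frac12v^2)$ and its finite set of
critical values $V=J(\eE)$. For $t\ge2$ the function $j(t)=J(u(t))$ satisfies
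$j'(t)=-|F(u(t))|^2$ and stays in a bounded interval $I$ which does not depend
on $x$. Each $\psi\in\eE$ is a critical point of $J$, so
$|j(t)-J(\psi)|\le C\|u(t)-\psi\|^2$.

Suppose that $\|u(t)-\psi\|\ge a$ for all $\psi\in\eE$ and $t\in[2,T]$. For
these $t$, \eqref{loj} gives
\[
a^2+\dist(j(t),V)\le C\min_{\psi\in\eE}\|u(t)-\psi\|^2\le-Cj'(t).
\]
Dividing by the left side and integrating, we obtain
\[
T-2\le C\int_I\frac{\mathrm{d}s}{a^2+\dist(s,V)}\le C|\ln a| .
\]
This is impossible for $T=\kappa|\ln a|$ if $\kappa$ is large enough.
\end{proof}

Fix any $\Gamma\ge12\la\kappa+1$. This is the constant of Theorem \ref{main}.
Put $R=R_\de=3\kappa|\ln\de|$.

\begin{prop}\label{tracking}
There is $\de_0>0$ such that the following holds for $0<\de\le\de_0$,
$y\in D(\de)$ and $0<T\le\infty$. If $X$ is a solution from $x$ driven by $w$,
with $|x-y|_\infty\le\de^{\Gamma+2}$ and
$\sup_{t<T}\|w(t)\|\le\de^{\Gamma+2}$, then
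\begin{align}
|X(t)-u(t;y)|_\infty&<\de^2 &&\text{for }0\le t<T,\label{follow}\\
|X(t)-\phi|_\infty&\le\de^2/2 &&\text{for }R\le t<T.\label{settle}
\end{align}
\end{prop}

\begin{proof}
By Lemma \ref{logtime}, the orbit of any $y'\in D(\de)$ comes within $\de^3$ of
some $\psi\in\eE$ by time $R$. The definition of $D(\de)$ forces $\psi\in D$,
that is, $\psi=\phi$. So \eqref{stable} gives, for small $\de$,
\begin{equation}\label{relax}
|u(t;y')-\phi|_\infty\le C\de^3\le\de^2/4
\qquad\text{for }t\ge R,\ y'\in D(\de).
\end{equation}
In what follows only times less than $T$ are considered. Put $y_0=y$ and
$y_n=X(nR)$ for $n\ge1$. Lemma \ref{gronwall}, applied from time $nR$ with
$\eta=2\de^{\Gamma+2}$, shows that for $nR\le t\le(n+2)R$
\begin{equation}\label{window}
|X(t)-u(t-nR;y_n)|_\infty\le C\de^{\Gamma+2}e^{4\la R}\le C\de^3\le\de^2/4 .
\end{equation}
If $y_n\in D(\de)$, then \eqref{relax} and \eqref{window} give \eqref{settle}
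on $[(n+1)R,(n+2)R]$. In particular $y_{n+1}\in B_\de(\phi)\subset D(\de)$, and
\eqref{settle} follows by induction. For $t\le R$, \eqref{follow} follows from
\eqref{window} with $n=0$. For $t\ge R$ it follows from \eqref{settle} and
\eqref{relax}.
\end{proof}

The next sets are the places where a large jump may land safely. Here
$\dist_\infty$ is the distance in the supremum norm.

\begin{cor}\label{exhaust}
The open sets
$U_\de=\{y\in H\mid\dist_\infty(y,H\setminus D(\de,\de^2))>\de^2\}$ increase to
$D$ as $\de\downarrow0$.
\end{cor}

\begin{proof}
Monotonicity and $U_\de\subset D$ are clear. For small $a$, \eqref{follow} with
$w=0$ gives $D(a)+B_{a^{\Gamma+2}}(0)\subset D(a/2)$. By positive invariance of
$D(a)$ this implies $D(a)\subset D(a/2,a^{\Gamma+2})$.

Let $y\in D$. Its orbit together with $\phi$ is a compact subset of the
$|\cdot|_\infty$-open set $D$, so $y\in D(a)$ for some small $a$. Therefore
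\[
B_{a^{\Gamma+2}}(y)\subset D(a/2)\subset D\big(a/4,(a/2)^{\Gamma+2}\big)
\subset D(\de,\de^2)
\]
for all small $\de$. Hence $y\in U_\de$ for all small $\de$.
\end{proof}

\section{Asymptotics of the first exit times}\label{sec:exit}

Throughout this section $\de=\e^\gamma$ and $\e$ is small. The assumption on
$\gamma$ allows us to fix $\rho$ with
\begin{equation}\label{rho}
1/2<\rho<1,\qquad 2(\Gamma+2)\gamma<(2-\al)(1-\rho).
\end{equation}

\subsection{Reduction of the Exit to One Noise Event}

Call a jump of $L$ \emph{large} if its norm exceeds $\e^{-\rho}$. Let
$T_1<T_2<\cdots$ be the times of the large jumps, $W_1,W_2,\dots$ their values,
and $T_0=0$. The times form a Poisson process of rate
$\beta_\e=\nu(\|y\|>\e^{-\rho})$, and the values are i.i.d.\ with law
$\nu(\,\cdot\cap\{\|y\|>\e^{-\rho}\})/\beta_\e$. By symmetry of $\nu$, the
remainder $\xi(t)=L(t)-\sum_{T_k\le t}W_k$ is a martingale, with
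\[
\EE\|\xi(t)\|^2=t\,q_\e,\qquad
q_\e=\int_{\|y\|\le\e^{-\rho}}\|y\|^2\,\nu(\mathrm{d}y).
\]
The three objects $\xi$, $(T_k)$ and $(W_k)$ are independent. Define
\[
K=\min\{k\ge1\mid\phi+\e W_k\notin D\},\qquad \sigma=T_K .
\]
By \eqref{stable}, any jump $y$ with $\phi+\e y\notin D$ has $\|y\|>r_0/\e$ and
is therefore large. So $\sigma$ is the time of the first jump of $L$ in
$\e^{-1}D_0^c$. Its rate $\la_\e$ is positive by \eqref{rate} below. Thus
$\la_\e\sigma$ is exactly standard exponential, and
$\EE K=\beta_\e/\la_\e$.

Let $G$ be the event that the following three conditions hold:
\begin{enumerate}
\item[(i)] $\sup_{t\le\sigma}\|\e\xi(t)\|\le\frac12\de^{\Gamma+2}$;
\item[(ii)] $T_k-T_{k-1}>R_\de$ for $1\le k\le K$;
\item[(iii)] $\phi+\e W_k\in U_\de$ for $1\le k<K$.
\end{enumerate}
This event depends only on the path of $L$ up to time $\sigma$.

\begin{lem}[The exit on $G$]\label{onG}
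On $G$ we have $X^\e(\sigma;x)\notin D(\de)$ for every $x\in D(\de)$, and
$\tau_x(\e)=\sigma$ for every $x\in D(\de,\de^2)$.
\end{lem}

\begin{proof}
Write $x_k=X^\e(T_k;x)$. Let $1\le k\le K$ and suppose that
$x_{k-1}\in D(\de)$. By (i), the increments of $\e L$ within $[T_{k-1},T_k)$
have norm at most $\de^{\Gamma+2}$. So Proposition \ref{tracking} applies on
this interval, with both initial values equal to $x_{k-1}$. By (ii) and
\eqref{settle} we have $|X^\e(T_k-;x)-\phi|_\infty\le\de^2/2$, that is,
\[
|x_k-(\phi+\e W_k)|_\infty\le\de^2/2 .
\]
If $k<K$, then (iii) gives $x_k\in D(\de,\de^2)\subset D(\de)$, and we continue
by induction. If $k=K$, then $B_\de(x_K)$ contains the point
$\phi+\e W_K\notin D$, so $x_K\notin D(\de)$.

If $x\in D(\de,\de^2)$, then all of $x_0,\dots,x_{K-1}$ lie in $D(\de,\de^2)$.
For $k\le K$ and $T_{k-1}\le t<T_k$, \eqref{follow} then gives
$X^\e(t;x)\in B_{\de^2}(u(t-T_{k-1};x_{k-1}))\subset D(\de)$. Hence there is no
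exit before $\sigma$.
\end{proof}

\begin{lem}[The probability of $G$]\label{PG}
$\PP(G)\to1$ as $\e\to0+$.
\end{lem}

\begin{proof}
As $D^+$ and $D^-$ are open and disjoint, $\partial D\subset\sS$. So
$\mu(\partial D_0)=0$ by (H.2), and \eqref{rv} and (H.1) give
\begin{equation}\label{rate}
\la_\e/h(1/\e)\to\mu(D_0^c)\in(0,\infty),\qquad\text{hence}\qquad
\la_\e=\e^{\al+o(1)}.
\end{equation}
From \eqref{rv} we also get $\nu(\|y\|\ge r)\le r^{-\al+o(1)}$ as $r\to\infty$.
Therefore $\beta_\e\le\e^{\al\rho+o(1)}$ and
\[
q_\e\le\int_H\min\{1,\|y\|^2\}\,\nu(\mathrm{d}y)
+\int_1^{\e^{-\rho}}2r\,\nu(\|y\|\ge r)\dd r\le\e^{-(2-\al)\rho+o(1)} .
\]

\paragraph{Claim 1:} Condition (i) fails with probability $o(1)$.

Since $\sigma$ is independent of $\xi$, we may apply Doob's inequality
conditionally on $\sigma$. It bounds the probability by
\[
\frac{4\e^2q_\e\,\EE\sigma}{\de^{2(\Gamma+2)}}
\le\e^{(2-\al)(1-\rho)-2(\Gamma+2)\gamma+o(1)},
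\]
which tends to zero by \eqref{rho}.

\paragraph{Claim 2:} Condition (ii) fails with probability $o(1)$.

The event $\{K\ge k\}$ depends only on $W_1,\dots,W_{k-1}$. So the probability
is at most
\[
\sum_{k\ge1}\PP(K\ge k)\,\PP(T_k-T_{k-1}\le R_\de)
\le\frac{\beta_\e}{\la_\e}\,\beta_\e R_\de\le\e^{\al(2\rho-1)+o(1)},
\]
which tends to zero because $\rho>1/2$.

\paragraph{Claim 3:} Condition (iii) fails with probability $o(1)$.

Let $A_a=(\bar D\setminus U_a)-\phi$. By Corollary \ref{exhaust} these closed
sets omit $0$ for small $a$ and decrease to $\partial D_0$ as $a\downarrow0$.
Hence $\mu(A_a)\to0$. Fix a small $a$. Once $\de\le a$, the probability is at
most
\[
\sum_{k\ge1}\PP(K\ge k)\,\PP(\e W_k\in A_a)
\le\frac{\nu(\e^{-1}A_a)}{\la_\e}.
\]
By \eqref{rv} and \eqref{rate}, the upper limit of the right side is at most
$\mu(A_a)/\mu(D_0^c)$. Now let $a\downarrow0$.
\end{proof}

\subsection{Laplace Transforms of the Exit Times}

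The two lemmas already prove the theorem for $\theta\ge0$. To include negative
$\theta$ we must also bound the exit times off $G$. For this we wait until the
noise produces a copy of $G$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\sigma=\sigma_1<\sigma_2<\cdots$ be the times of the jumps of $L$ in
$\e^{-1}D_0^c$, and let $\sigma_0=0$. By the strong Markov property of $L$, the
segments
\[
\big(L(\sigma_{n-1}+t)-L(\sigma_{n-1})\big)_{0\le t\le\sigma_n-\sigma_{n-1}},
\qquad n\ge1,
\]
are i.i.d. Let $N$ be the index of the first segment which satisfies
(i)--(iii). It is almost surely finite, since $\PP(G)>0$.

Let $x\in\tilde D(\e^\gamma)$. If $X^\e(\sigma_{N-1};x)\notin D(\de)$, then
$N\ge2$ and $\tau_x(\e)\le\sigma_{N-1}$. Otherwise Lemma \ref{onG}, applied to
the solution restarted at $\sigma_{N-1}$, gives
$X^\e(\sigma_N;x)\notin D(\de)$. Together with the second part of that lemma
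this shows that, almost surely,
\begin{equation}\label{sandwich}
\sigma\ind_G\le\tau_x(\e)\le\sigma_N
\qquad\text{for all }x\in\tilde D(\e^\gamma).
\end{equation}

Fix $\theta>-1$ and put $m=1/(1+\theta)$. The variable
$Z=e^{-\theta\la_\e\sigma}$ has mean $m$, and its law does not depend on $\e$.
So Lemma \ref{PG} implies $b_\e:=\EE[Z\ind_{G^c}]\to0$. Consequently
\begin{align*}
\EE\big[e^{-\theta\la_\e\sigma\ind_G}\big]
&=m-b_\e+\PP(G^c)\longrightarrow m,\\
\EE\big[e^{-\theta\la_\e\sigma_N}\big]
&=\sum_{n\ge1}b_\e^{\,n-1}(m-b_\e)=\frac{m-b_\e}{1-b_\e}\longrightarrow m .
\end{align*}
By \eqref{sandwich}, the supremum and the infimum of
$e^{-\theta\la_\e\tau_x(\e)}$ over $x\in\tilde D(\e^\gamma)$ both lie between
these two random variables, in an order determined by the sign of $\theta$.
Hence both expectations tend to $1/(1+\theta)$. The argument applies equally to
inner and outer expectations, so no question of measurability arises.
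\end{proof}

\end{document}
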